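\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\s}{{\mathcal S}}
\newcommand{\ee}{{\mathcal E}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\nn}{{\mathfrak N}}
\newcommand{\fT}{{\mathfrak T}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

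\title{Asymptotics of repeated interaction quantum systems\\ with correlated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum system $\s$ meets the elements of a chain one after the other. Bruneau, Joye and Merkli proved convergence to a time-periodic asymptotic state when $\s$ is finite dimensional, the elements are independent, and the one-step reduced dynamics is ergodic. We remove the independence. The same one-step condition is necessary and sufficient for every stationary faithful state of the chain, whatever its entanglement and without any assumption on the decay of correlations. This covers the stationary Gibbs states of long range quantum spin chains at every positive temperature. We also obtain the exact criterion for infinite dimensional $\s$, and apply it to a one-atom maser with a correlated beam. Without faithfulness the criterion fails. For finite $\s$ and infinite elements we show that convergence then still holds for every ergodic chain and an open dense set of interactions.
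\end{abstract}

\section{Introduction}

We begin with an informal account of the results and of the mechanism behind them. Precise statements are in Section~\ref{sec:results}.

In a repeated interaction quantum system, a system $\s$ is coupled in turn to the elements $\ee$ of a chain, each time for a duration $\tau$ and by the same interaction. The main theorem of Bruneau, Joye and Merkli \cite[Section 2.2]{BJM} says that every normal initial state approaches one $\tau$-periodic state, the {\it repeated interaction asymptotic state} (RIAS). It assumes that $\s$ is finite dimensional and that the reference state of the chain is a product of faithful states. The motion of $\s$ is then given by the powers of a matrix $M$. Besides a regularity condition (A) on the interaction, one needs the ergodicity condition (E): the only eigenvalue of $M$ on the unit circle is $1$, and it is simple.

If the elements are correlated, $\s$ becomes correlated with elements it has not yet met, and the powers of $M$ no longer describe its motion. We show that $M$ still decides whether there is a RIAS.

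\medskip
{\bf Asymptotic state.\ } Let the reference state $\varphi$ of the chain be any stationary state which is faithful, in the sense of condition (F) below. For spin chains, (F) says that the GNS vector of $\varphi$ is separating. Let $\Theta$ be the evolution of observables over one period, seen from the position of $\s$. For finite dimensional $\s$ we prove that
\begin{equation}\label{i1}
\mbox{(E)}\quad\Longleftrightarrow\quad \mbox{there is a state $\omega_+$ with } \|\omega\circ\Theta^n-\omega_+\|\to0 \mbox{ for all admissible $\omega$.}
\end{equation}
Admissible means normal and equal to $\varphi$ at infinity. If $\varphi$ is a factor state, every normal state is admissible. The norm is taken over all observables of $\s$ and of the entire incoming chain. The limit $\omega_+$ depends on the correlations in $\varphi$, but the left side of \eqref{i1} does not involve $\varphi$ at all. Condition (A) is not needed.

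Relation \eqref{i1} is a corollary of Theorem~\ref{thm1}, which allows $\s$ to be infinite dimensional. There (E) is replaced by an observability condition (O), again independent of $\varphi$ and again necessary. Under (O), an admissible state converges to the RIAS if and only if $\s$ does not escape to infinity.

\medskip
{\bf Idea of the proof.\ } What is remembered forever is encoded in the tail algebra, the intersection of the ranges of the maps $\Theta^n$. Suppose we replace $k$ consecutive elements far down the chain by independent ones. This is not a small perturbation of the state. However, stationarity and faithfulness imply that it hardly changes any {\it fixed} observable, and in particular any projection $P$ in the tail algebra. Two states separated by $P$ therefore remain perfectly distinguishable after $k$ steps of the {\it independent} dynamics, for every $k$. Condition (O) permits this only if the two states are already separated by the chain at infinity.

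\medskip
{\bf Removing the other hypotheses.\ } For finite dimensional $\s$ we examine each remaining assumption.

If (E) fails and $\varphi$ is trivial at infinity, the asymptotics is quasi-periodic. Its frequencies are exactly the eigenvalues of $M$ on the unit circle, with their multiplicities (Theorem~\ref{thm2}).

If (F) fails, (E) is no longer sufficient (Section~\ref{sec:pauli}). When the elements are infinite systems, such as oscillators or Fermi reservoirs, convergence nevertheless holds for every ergodic chain and an open dense set of interactions (Theorem~\ref{thm3}). We do not know whether the same is true for finite dimensional elements.

If the initial state is not normal, we get convergence outside a set of times of density zero, under a necessary and sufficient condition (Theorem~\ref{thm4}).

We do not claim an exponential rate for general chains. Proposition~\ref{prop:rate} gives an error bound which yields the exponent of \cite{BJM} for independent chains. It also gives exponential convergence for finitely correlated ones.

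\bigskip
The theory for independent elements is reviewed in \cite{BJM3}. Infinite dimensional systems with independent elements, and the associated channels, are studied in \cite{BP,B,CJ,SB}. Classical randomness in the chain leads to products of random channels, which may be independent \cite{BJM2}, Markovian \cite{BJP} or ergodic \cite{MS,ES}. An entangled chain does not in general give such a product. For quantum correlations, the closest convergence theorems known to us concern fermionic walkers with quadratic dynamics \cite{HJ,R,AJR}. Chains in matrix product or sequentially prepared states are treated by enlarging $\s$ in \cite{FL,PNMP}, and \cite{CL} shows that correlations can change the limit.

Kretschmann and Werner \cite{KW} call a memory channel forgetful if it loses its initial state uniformly over all inputs. This is strictly stronger than (E), as Section~\ref{sec:pauli} shows. They prove that forgetfulness is generic among all memory channels. Theorem~\ref{thm3} adapts their idea of admixing a channel which resets the memory, but has to stay within unitary interactions. Condition (O) is related to the asymptotic completeness of \cite{KM} and the observability of \cite{G}, both formulated for product states. The use of a tail algebra to prove loss of memory is classical \cite{L}; see \cite{AD} for skew products over Gibbs--Markov maps.

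\section{Model \& Results}\label{sec:results}

\subsection{Repeated interaction models with correlated chains}

The observables of $\s$ form the algebra $\mm_\s={\mathcal B}(\fh)$, where $\fh$ is a separable Hilbert space, and its Hamiltonian is $H_\s$. (In \cite{BJM}, $\mm_\s$ is any finite dimensional algebra. Its centre is conserved, so (E) forces it to be a full matrix algebra.) An element $\ee$ is a $W^*$-dynamical system $(\mm_\ee,\tau_\ee^t)$ on a separable Hilbert space $\h_\ee$. It has an invariant state $\omega_\ee$, given by a cyclic and separating vector $\Omega_\ee$, and a standard Liouville operator $L_\ee$. Tensor products of von Neumann algebras are always weakly closed.

Given $V=V^*\in\mm_\s\otimes\mm_\ee$, we set $L=H_\s+L_\ee+V$ and
\begin{equation}\label{U}
U=\e^{\ii\tau L_\ee}\e^{-\ii\tau L}\in\mm_\s\otimes\mm_\ee .
\end{equation}
Unbounded $V$ are allowed as well, provided $L$ is selfadjoint and $\e^{\ii sL_\ee}\e^{-\ii sL}\in\mm_\s\otimes\mm_\ee$ for all $s$.

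\medskip
{\bf The chain.\ } We label the elements by $\Z$, although $\s$ meets only those with labels $1,2,\ldots$ For finite $\Lambda\subset\Z$ let $\fA_\Lambda=\otimes_{n\in\Lambda}\mm_\ee$. For any $I\subset\Z$ let $\fA_I$ be the $C^*$-algebra generated by the $\fA_\Lambda$ with $\Lambda\subset I$. Let $\theta$ be the automorphism of $\fA_\Z$ which shifts one step to the right and applies $\tau_\ee^\tau$ to every element.

A {\it stationary chain} is a state $\varphi$ on $\fA_\Z$ which is normal on each $\fA_\Lambda$ and satisfies $\varphi\circ\theta=\varphi$. Invariance under the shift and under the free dynamics is sufficient for the last property. Let $(\kk,\pi,\Omega)$ be the GNS triple of $\varphi$. We omit $\pi$ from the notation and put
\[
\nn_I=\pi(\fA_I)'',\qquad \mm=\mm_\s\otimes\nn_{>0},\qquad \fZ=\bigcap_{n\ge0}\nn_{>n}.
\]
These algebras act on $\h=\fh\otimes\kk$. Both $\varphi$ and $\theta$ extend normally to $\nn_\Z$, and we let $\theta$ act trivially on $\mm_\s$. The {\it algebra at infinity} $\fZ$ lies in the centre of $\nn_\Z$, so it is trivial if $\varphi$ is a factor state.

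We call the chain {\it faithful} if
\begin{itemize}
\item[\bf (F)] $\Omega$ is separating for $\nn_\Z$, and for every finite $\Lambda$ the map $a\otimes b\mapsto ab$ extends to an isomorphism of $\fA_\Lambda\otimes\nn_{\Z\setminus\Lambda}$ onto $\nn_\Z$.
\end{itemize}
The second half of (F) is automatic if $\mm_\ee$ is a type I factor. The {\it independent chain} $\varphi=\otimes_\Z\,\omega_\ee$, which is the one considered in \cite{BJM}, satisfies (F) for every $\mm_\ee$ and has $\fZ=\cx$.

\medskip
{\bf The dynamics.\ } We call the elements of $\bigcup_n\mm_\s\otimes\fA_{[1,n]}$ local observables, and write $\fA$ for their norm closure. Let $\alpha_m^s$ act as $\e^{\ii sL}\cdot\e^{-\ii sL}$ on $\s$ and the $m$-th element, and as $\tau^s_\ee$ on the other elements. For $t=m(t)\tau+s(t)$, with $m(t)$ an integer and $0\le s(t)<\tau$, the repeated interaction dynamics is
\[
\alpha^t_{\rm RI}=\alpha_1^\tau\circ\cdots\circ\alpha^\tau_{m(t)}\circ\alpha_{m(t)+1}^{s(t)} .
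\]
Let $U_1$ be $U$ acting on $\s$ and the first element. Set $U_n=\theta^{n-1}(U_1)$, $W_0=1$ and $W_n=U_n\cdots U_1$. We define an endomorphism of $\fA$, and a normal injective endomorphism of $\mm$, by
\begin{equation}\label{Theta}
\Theta(X)=U_1^*\theta(X)U_1,\qquad\mbox{so that}\qquad \Theta^n(X)=W_n^*\theta^n(X)W_n .
\end{equation}
Note that $\Theta=\theta$ on $\nn_{>0}$.

Let $\ell,r\geq0$ and $O\in\mm_\s\otimes\fA_{[1,\ell+1+r]}$. For $t\ge\ell\tau$, the {\it instantaneous observable} $O(t)$ is $O$ shifted $m(t)-\ell$ steps to the right. It involves $\s$, the element in contact with $\s$, the $\ell$ preceding elements and the $r$ following ones. Since $\Theta^m$ is the shift by $m$ steps followed by $\alpha_{\rm RI}^{m\tau}$, we have
\begin{equation}\label{inst}
\alpha_{\rm RI}^t(O(t))=\Theta^{m(t)-\ell}\big(\alpha_{\rm RI}^{\ell\tau+s(t)}(O)\big).
\end{equation}

\medskip
{\bf Conditions on the interaction.\ } Choose an orthonormal basis $(\chi_i)$ of $\h_\ee$, and define $K_i\in\mm_\s$ by $U(\xi\otimes\Omega_\ee)=\sum_iK_i\xi\otimes\chi_i$. The reduced dynamics for the independent chain is
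\[
\Phi(A)=(\id\otimes\omega_\ee)\big(U^*(A\otimes1)U\big)=\sum_iK_i^*AK_i,\qquad A\in\mm_\s .
\]
For a word $w=(w_1,\dots,w_k)$ we put $K_w=K_{w_k}\cdots K_{w_1}$. The operator $M$ of \cite{BJM} satisfies $MA\Omega_\s=\Phi(A)\Omega_\s$, where $\Omega_\s$ is cyclic and separating for $\mm_\s$. It is therefore similar to $\Phi$, and for $\dim\fh<\infty$ the ergodicity condition of \cite{BJM} reads
\begin{itemize}
\item[\bf (E)] $1$ is a simple eigenvalue of $\Phi$, and $\Phi$ has no other eigenvalue of modulus one.
\end{itemize}
In arbitrary dimension we use
\begin{itemize}
\item[\bf (O)] The operators $K_v^*K_w$, with $v$ and $w$ words of equal length, span a $\sigma$-weakly dense subspace of $\mm_\s$.
\end{itemize}
Thus (O) says that a density matrix $\rho$ of $\s$ is determined by the matrices $\big(\Tr\, K_w\rho K_v^*\big)_{w,v}$, which describe what the outgoing elements carry away.

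\medskip
{\bf Initial states.\ } A normal state $\omega$ on $\mm$ is {\it admissible} if $\omega=\varphi$ on $\fZ$. Examples are the states $\rho\otimes\varphi$ with $\rho$ normal, and all normal states if $\fZ=\cx$.

Fix an orthonormal basis of $\fh$, with matrix units $e_{ab}$, and let $p_N=\sum_{a\le N}e_{aa}$. We say that $\omega$ is {\it tight along} a sequence $n_j\to\infty$ if
\begin{equation}\label{tight}
\lim_{N\to\infty}\ \limsup_{j\to\infty}\ \omega\big(\Theta^{n_j}(p_N^\perp)\big)=0 .
\end{equation}
We call $\omega$ {\it non-escaping} if it is tight along some sequence. This is automatic if $\dim\fh<\infty$. It also holds if some positive operator on $\fh$ with compact resolvent has bounded expectation along a sequence of times $n_j\tau$.

\subsection{Asymptotic state}

We say that $\omega$ {\it converges} to $\omega_+$ if $\|\omega\circ\Theta^n-\omega_+\|\to0$, in the norm of functionals on $\mm$.

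\begin{theorem}\label{thm1}
Let $\varphi$ be a stationary chain satisfying {\rm(F)}, and let $\dim\fh\le\infty$.

{\rm(a)} Suppose {\rm(O)} holds. Then every admissible non-escaping state $\omega$ converges to a normal $\Theta$-invariant state $\omega_+$, which equals $\varphi$ on $\nn_{>0}$ and does not depend on $\omega$. In particular, for every $\ell\ge0$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{r\ge0}\ \sup_{\|O\|\le1}\Big|\omega\big(\alpha^t_{\rm RI}(O(t))\big)-\omega_+\big(\alpha_{\rm RI}^{\ell\tau+s(t)}(O)\big)\Big|=0 .
\end{equation}

{\rm(b)} Conversely, if all admissible states converge to a common limit, then {\rm(O)} holds.
\end{theorem}

The RIAS is the $\tau$-periodic state $O\mapsto\omega_+(\alpha_{\rm RI}^{\ell\tau+s(t)}(O))$.

\begin{corollary}\label{cor}
If $\dim\fh<\infty$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition {\rm(E)} holds.
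\item[\rm(ii)] Condition {\rm(O)} holds.
\item[\rm(iii)] For some faithful stationary chain, all admissible states converge to a common limit.
\item[\rm(iv)] For every faithful stationary chain, all admissible states converge to a common limit.
\end{itemize}
\end{corollary}

{\it Remarks.\ } 1) Both assumptions on $\omega$ in (a) are necessary. A convergent state is non-escaping, and $\|\omega\circ\Theta^n-\omega_+\|\ge\|(\omega-\varphi)|_\fZ\|$ for all $n$.

2) For the independent chain, $\omega_+=\rho_+\otimes\varphi$, where $\rho_+$ is the invariant state of $\Phi$. The RIAS is then that of \cite{BJM}.

3) Suppose that $\fZ=\cx$ and that all normal states converge to $\omega_+$. For $A\in\mm$, the functional $\omega(A\,\cdot)$ is a linear combination of normal states. Hence $\omega(A\,\alpha^t_{\rm RI}(O(t)))$ is asymptotic to $\omega(A)$ times the value of the RIAS on $O$. This extends the result of \cite[Section 2.3]{BJM} on correlations.

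\subsection{Speed of convergence}

Assume (F), and let $\Lambda=[n+1,n+k]$. Applying $\omega_\ee^{\otimes k}$ to the factor $\fA_\Lambda$ defines a normal conditional expectation
\[
\EE_{n,k}:\ \mm_\s\otimes\nn_\Z\to\mm_\s\otimes\nn_{\Z\setminus\Lambda}.
\]
For $n\geq 0$ it maps $\mm$ into itself. The state $\omega\circ\EE_{n,k}$ is obtained from $\omega$ by replacing the elements in $\Lambda$ with independent ones.

If $\dim\fh<\infty$ and (E) holds, let $\delta_k$ be the completely bounded norm of $\Phi^k-\rho_+(\cdot)1$. Then $\delta_k\le C_\epsilon\e^{-k(\gamma-\epsilon)}$ for every $\epsilon>0$, where $\gamma>0$ is such that the eigenvalues of $\Phi$ other than $1$ have modulus at most $\e^{-\gamma}$.

\begin{proposition}\label{prop:rate}
Suppose that $\dim\fh<\infty$ and that {\rm(E)} and {\rm(F)} hold.

{\rm(a)} Let $1\le k\le n$, and let $\EE=\sum_{j=0}^{n-k}c_j\EE_{j,k}$ be any convex combination. Then every normal state $\omega$ satisfies
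\begin{equation}\label{rate}
\|\omega\circ\Theta^n-\omega_+\|\le2\delta_k+\|\omega-\omega\circ\EE\|+\|\varphi-\varphi\circ\EE\|+\sum_jc_j\big\|(\omega-\varphi)|_{\nn_{>j+k}}\big\| ,
\end{equation}
where $\varphi-\varphi\circ\EE$ is regarded as a functional on $\nn_\Z$.

{\rm(b)} Suppose $\varphi$ is finitely correlated \cite{FNW}, i.e., the functionals $\varphi(a\,\cdot)$ on $\nn_{>0}$, with $a\in\nn_{\le0}$, span a finite dimensional space. Then the states $\rho\otimes\varphi$ converge exponentially fast.
\end{proposition}

{\it Remark.\ } For the independent chain, let $\varepsilon_j$ be the distance from $\omega$ to the states of the form $\omega'\otimes\varphi|_{\nn_{>j}}$. Taking $\EE=\EE_{j,n-j}$, we bound \eqref{rate} by $2\delta_{n-j}+3\varepsilon_j$. This gives the rate $\e^{-n(\gamma-\epsilon)}$ of \cite{BJM} if some $\varepsilon_j$ vanishes.

In \cite{BJM} that rate is stated for all normal states, but some localization is needed. Indeed, let $\omega^{(n)}$ be a product state which differs from $\rho\otimes\varphi$ only in the element $n+2$, and let this element be in a fixed normal state $\mu\ne\omega_\ee$ at time $n\tau$. Take $\omega=\sum_nc_n\omega^{(n)}$ with $c_n$ proportional to $n^{-2}$. If $B\in\mm_\ee$ is measured on the element following the one in contact with $\s$, the error at time $n\tau$ is exactly $c_n(\mu(B)-\omega_\ee(B))$.

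\subsection{General interactions, chains and initial states}

In this subsection $d=\dim\fh<\infty$. We first drop the ergodicity condition.

\begin{theorem}\label{thm2}
Suppose that {\rm(F)} holds and $\fZ=\cx$. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $\Phi$ of modulus one, repeated according to multiplicity. There are $X_a\in\mm$ and normal functionals $\psi_a$ with $\Theta(X_a)=\lambda_aX_a$, $\psi_a\circ\Theta=\lambda_a\psi_a$ and $\psi_a(X_b)=\delta_{ab}$, such that every normal state $\omega$ satisfies
\[
\lim_{n\to\infty}\Big\|\omega\circ\Theta^n-\sum_{a=1}^p\lambda_a^n\,\omega(X_a)\,\psi_a\Big\|=0 .
\]
\end{theorem}

Next we drop faithfulness. A stationary chain is {\it ergodic} if $\frac1N\sum_{n<N}\theta^n(b)\to\varphi(b)$ strongly on $\kk$ for all $b\in\fA_\Z$. We parametrize interactions by the unitary $U$, since \eqref{Theta} makes sense for any unitary in $\mm_\s\otimes\mm_\ee$.

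\begin{theorem}\label{thm3}
Let $\mm_\ee$ be properly infinite, for instance a factor of type ${\rm I}_\infty$ or {\rm III}, and let $\mu$ be a normal state on $\mm_\ee$. There is a set ${\mathcal U}_\mu$, open and dense in the unitary group of $\mm_\s\otimes\mm_\ee$ for the norm topology, with the following property. For every $U\in{\mathcal U}_\mu$ and every ergodic stationary chain whose first element is in the state $\mu$, all admissible states converge to a common limit.
\end{theorem}

Finally we drop normality of the initial state. The result is analogous to the classical fact that a finite automaton has the same statistics on a Borel normal input as on a random one \cite{SS}.

\begin{theorem}\label{thm4}
Let $\varphi$ be a stationary chain for which all admissible states converge to $\omega_+$. For an arbitrary state $\omega$ on $\fA$, the relation
\begin{equation}\label{dens}
\lim_{N\to\infty}\frac1N\sum_{n<N}\big|\omega(\Theta^n(O))-\omega_+(O)\big|=0\qquad\mbox{for all }O\in\fA
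\end{equation}
holds if and only if $\frac1N\sum_{n<N}|\omega(\theta^n(b))-\varphi(b)|\to0$ for all $b\in\fA_{>0}$.
\end{theorem}

\section{Examples}

\subsection{Spin chains in equilibrium}\label{sec:spin}

Let $\mm_\ee$ be a full matrix algebra. The GNS vector of a KMS state is separating for the von Neumann algebra of its representation \cite[Corollary 5.3.9]{BR}. Hence a stationary chain satisfies (F) as soon as it is a KMS state for some dynamics on $\fA_\Z$.

For instance, take the spin-spin model of \cite[Section 3.3]{BJM}, where the free dynamics of $\ee$ is a rotation about the $z$-axis. Prepare the chain at any temperature $\beta^{-1}>0$ for the Hamiltonian
\[
\sum_{m<n}\Big(J_{n-m}(\sigma_m^x\sigma_n^x+\sigma_m^y\sigma_n^y)+J'_{n-m}\sigma_m^z\sigma_n^z\Big)+h\sum_n\sigma_n^z,\qquad\sum_n(|J_n|+|J_n'|)<\infty .
\]
Averaging any KMS state over shifts and rotations produces a stationary one. Corollary~\ref{cor} applies to every stationary KMS state, also when there is a phase transition. The parameters for which (E) is verified in \cite{BJM} thus give a RIAS for all these chains, with no further smallness condition.

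\medskip
We shall also use {\it diagonal} states, in which the $n$-th element is in the basis state $x_n$ and $(x_n)$ is a classical stochastic process. Suppose that for each finite $\Lambda$, every configuration in $\Lambda$ has conditional probability at least $c_\Lambda>0$ given the configuration outside $\Lambda$. Then $c_\Lambda\Tr_\Lambda\otimes\varphi_{\Lambda^c}\le\varphi\le\Tr_\Lambda\otimes\varphi_{\Lambda^c}$, where $\varphi_{\Lambda^c}$ is the marginal outside $\Lambda$. It follows that $\varphi(a^*\cdot a)\le c_\Lambda^{-1}\|a\|^2\varphi$ for $a\in\fA_\Lambda$. So $Y\Omega=0$, with $Y$ in the weak closure, implies $Ya\Omega=0$ for all local $a$, and $\Omega$ is separating.

\subsection{One-atom maser with a correlated beam}

Let $\s$ be a cavity mode with $H_\s=\nu a^*a$, and let $\ee$ be a two-level atom with Hamiltonian $\nu_0b^*b$. The interaction is $V=\frac\lambda2(a^*b+ab^*)$. The unitary $U$ conserves $a^*a+b^*b$. The transition probability between $m$ photons with a ground state atom and $m-1$ photons with an excited atom is
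\[
D(m)=\frac{\lambda^2m}{(\nu-\nu_0)^2+\lambda^2m}\,\sin^2\Big(\frac\tau2\sqrt{(\nu-\nu_0)^2+\lambda^2m}\Big).
\]
We assume the non-resonance condition $D(m)>0$ for all $m\ge1$. For independent thermal atoms, relaxation was proved in \cite{BP,B}.

Let $\varphi$ be the diagonal state of a stationary process $x_n\in\{0,1\}$, where $1$ means excited.

\begin{theorem}\label{thm:maser}
Suppose there are $c>0$ and $p<1/2$ such that, almost surely,
\[
c\le{\mathbb P}(x_0=1\,|\,x_n,\,n\ne0)\le1-c,\qquad{\mathbb P}(x_0=1\,|\,x_n,\,n<0)\le p .
\]
Then all admissible states of the maser converge to a common limit.
\end{theorem}

The process need not be Markovian or mixing.

\subsection{Two counterexamples}\label{sec:pauli}

Let $\fh=\cx^2$, and label the identity and the Pauli matrices as $\sigma_g$, $g\in G=\Z_2\times\Z_2$. Let $\mm_\ee={\mathcal B}(\cx^G)$, with $\omega_\ee$ the tracial state. We take trivial free dynamics and choose $V$ so that
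\[
U=\sum_{g\in G}\sigma_g\otimes|g\rangle\langle g| .
\]
Then $\Phi(A)=\frac12\Tr A$, so (E) holds. There is a nontrivial character $\chi$ of $G$ such that, for every diagonal state $\psi$ of the chain,
\begin{equation}\label{pauli}
(\rho\otimes\psi)(\Theta^n(\sigma^z))=\rho(\sigma^z)\,\big\langle\chi(x_1+\dots+x_n)\big\rangle ,
\end{equation}
where $\langle\cdot\rangle$ is the expectation for the process.

\medskip
{\it Condition {\rm(F)} cannot be omitted.\ } Let the $y_n\in G$ be independent, with probability $5/8$ for $0$ and $1/8$ for each other value. Let $\varphi$ be given by $x_n=y_n+y_{n-1}$. Since $x_1+\dots+x_n=y_n+y_0$ and $\langle\chi(y_n)\rangle=1/2$, the expectation \eqref{pauli} equals $\rho(\sigma^z)/4$ for all $n\ge1$. The initial state is never forgotten.

This chain is otherwise very regular. Two half-lines separated by one element are independent, so $\fZ=\cx$. Every value of $(x_1,\dots,x_n)$ has conditional probability at least $8^{-n}$ given $(y_j)_{j\geq n}$, hence also given $(x_j)_{j>n}$. By Section~\ref{sec:spin}, the restriction of $\varphi$ to $\fA_{>0}$ has a separating GNS vector. This is why (F) is formulated on the whole line.

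\medskip
{\it The average in \eqref{dens} cannot be omitted.\ } Let $\varphi$ be the independent chain, so that $\omega_+(\sigma^z)=0$. Cut the half-line into consecutive blocks of lengths $1,2,3,\ldots$ Let $\psi$ be the diagonal state in which the blocks are independent and each block is uniform subject to having sum zero. A set of sites containing no complete block is uniformly distributed. Thus $\psi(\theta^n(b))=\varphi(b)$ for each local $b$ and all large $n$. Yet \eqref{pauli} equals $\rho(\sigma^z)$ at the end of every block.

\section{Proofs}

\subsection{The tail algebra}

The von Neumann algebras $\Theta^n(\mm)=W_n^*(\mm_\s\otimes\nn_{>n})W_n$ decrease with $n$. We put
\[
\fT=\bigcap_{n\ge0}\Theta^n(\mm).
\]
Since $\Theta^n(\nn_{>0})=\nn_{>n}$, we have $\fZ\subset\fT$.

\begin{lemma}\label{lem1}
For every normal functional $f$ on $\mm$,
\[
\lim_{n\to\infty}\|f\circ\Theta^n\|=\|f|_\fT\|,\qquad\lim_{n\to\infty}\|f|_{\nn_{>n}}\|=\|f|_\fZ\| .
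\]
\end{lemma}

{\it Proof.\ } The numbers $\|f\circ\Theta^n\|=\|f|_{\Theta^n(\mm)}\|$ decrease and are at least $\|f|_\fT\|$. Write them as $f(X_n)$ with $X_n$ in the unit ball of $\Theta^n(\mm)$. Any $\sigma$-weak cluster point of $(X_n)$ lies in the unit ball of $\fT$, which gives the reverse inequality. The second limit is proved in the same way. \qed

\medskip
Assume (F) for the rest of this subsection. We shall use the following consequence of $\sigma$-weak compactness. If $\psi_0$ and $\psi$ are normal states and $\psi_0$ is faithful, then for each $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{ac}
0\le Y\le1,\quad\psi_0(Y)\le\delta\quad\Longrightarrow\quad\psi(Y)\le\varepsilon .
\end{equation}

\begin{lemma}\label{lem2}
For every $X\in\mm_\s\otimes\nn_\Z$ and every $k\geq1$, we have $\EE_{n,k}(X)\to X$ strongly as $n\to\infty$.
\end{lemma}

{\it Proof.\ } Let $\rho_0$ be a faithful normal state on $\mm_\s$. Then $\psi_0=\rho_0\otimes\varphi$ is faithful on $\mm_\s\otimes\nn_\Z$ and $\theta$-invariant. On bounded sets, the norm $\|Y\|_0=\psi_0(Y^*Y)^{1/2}$ induces the strong topology.

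Given $\varepsilon>0$, choose $\delta\le\varepsilon$ as in \eqref{ac} for $\psi=\psi_0\circ\EE_{0,k}$. Since $\omega_\ee$ is $\tau_\ee^t$-invariant, $\EE_{n,k}=\theta^n\circ\EE_{0,k}\circ\theta^{-n}$. Therefore $\psi_0\circ\EE_{n,k}=\psi\circ\theta^{-n}$. By the invariance of $\psi_0$, \eqref{ac} holds for all these states {\it with the same $\delta$}.

We may assume $\|X\|\le1/2$. By Kaplansky's theorem there are a finite $\Lambda$ and $X'\in\mm_\s\otimes\nn_\Lambda$ with $\|X'\|\le1/2$ and $\|X-X'\|_0^2\le\delta$. For large $n$ we have $\EE_{n,k}(X')=X'$. The Schwarz inequality for $\EE_{n,k}$ then gives
\[
\|\EE_{n,k}(X)-X\|_0\le\psi_0\big(\EE_{n,k}(|X-X'|^2)\big)^{1/2}+\|X-X'\|_0\le2\sqrt\varepsilon .
\]
This proves the lemma. \qed

\medskip
The independent dynamics enters through the following identity. For $Y\in\mm_\s\otimes\nn_{>n+k}$,
\begin{equation}\label{key}
\EE_{n,k}\big(W_{n+k}^*YW_{n+k}\big)=W_n^*\,(\Phi^k\otimes\id)(Y)\,W_n=\sum_{|w|=k}W_n^*K_w^*YK_wW_n .
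\end{equation}
Indeed, $W_n$ lies in the range of $\EE_{n,k}$ and can be pulled out. Applying $\omega_\ee$ successively to the elements $n+k,\dots,n+1$ turns each conjugation $U_j^*\cdot U_j$ into $\Phi\otimes\id$.

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}\label{sec:main}

The main step is the following proposition.

\begin{proposition}\label{prop:merge}
Assume {\rm(F)} and {\rm(O)}. If two normal states $\omega,\omega'$ are tight along the same sequence $(n_j)$, then
\[
\lim_{n\to\infty}\|(\omega-\omega')\circ\Theta^n\|=\|(\omega-\omega')|_\fZ\| .
\]
\end{proposition}

{\it Proof.\ } The vectors $\xi\in\h$ with $\lim_N\limsup_j\|\Theta^{n_j}(p_N^\perp)\xi\|=0$ form a closed subspace. It is invariant under the commutant of each $\Theta^m(\mm)$, so its projection $Q$ belongs to $\fT$. Writing $\omega$ and $\omega'$ as sums of vector functionals, we see that $\omega(Q)=\omega'(Q)=1$. We shall prove that
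\begin{equation}\label{QTQ}
Q\fT Q=\fZ Q .
\end{equation}
This is enough. The homomorphism $z\mapsto zQ$ then maps the unit ball of $\fZ$ onto that of $Q\fT Q$. Hence $\omega-\omega'$ has the same norm on $\fT$ as on $\fZ$, and Lemma~\ref{lem1} applies.

Let $P\le Q$ be a projection in $\fT$, and take $\xi\in P\h$ and $\eta\in(Q-P)\h$. We write
\[
\xi_n=W_n\xi,\qquad\eta_n=W_n\eta,\qquad P_n=W_nPW_n^*\in\mm_\s\otimes\nn_{>n}.
\]

{\it Step 1.\ } Let $v,w$ be words of length $k$. By \eqref{key} and Lemma~\ref{lem2}, as $n\to\infty$,
\begin{equation}\label{orth}
\begin{split}
\|P_{n+k}^\perp K_w\xi_n\|^2&\le\ip{\xi}{\EE_{n,k}(P^\perp)\xi}\longrightarrow\ip{\xi}{P^\perp\xi}=0,\\
\|P_{n+k}K_v\eta_n\|^2&\le\ip{\eta}{\EE_{n,k}(P)\eta}\longrightarrow\ip{\eta}{P\eta}=0 .
\end{split}
\end{equation}

{\it Step 2.\ } For each $n$, let $r_n$ be a contraction on $\kk$ which commutes with $\nn_{>n}$. We claim that
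\begin{equation}\label{Cn}
C_j(A):=\ip{\eta_{n_j}}{(A\otimes r_{n_j})\xi_{n_j}}\longrightarrow0\qquad\mbox{for every }A\in\mm_\s .
\end{equation}
The functionals $C_j$ are uniformly bounded. Let $C$ be a weak$^*$ cluster point. For $\|A\|\le1$,
\[
|C(A)-C(p_NAp_N)|\le\limsup_j\big(\|p_N^\perp\eta_{n_j}\|\,\|\xi\|+\|\eta\|\,\|p_N^\perp\xi_{n_j}\|\big).
\]
The right side tends to zero as $N\to\infty$, because $\xi,\eta\in Q\h$. So $C$ is a norm limit of normal functionals and is itself normal. Since $r_n$ commutes with $P_{n+k}$, we have
\[
\ip{K_v\eta_n}{r_nK_w\xi_n}=\ip{P_{n+k}K_v\eta_n}{r_nK_w\xi_n}+\ip{K_v\eta_n}{r_nP_{n+k}^\perp K_w\xi_n}.
\]
By \eqref{orth}, $C(K_v^*K_w)=0$ for all words $v,w$ of equal length. Condition (O) gives $C=0$, which proves \eqref{Cn}.

{\it Step 3.\ } Let $B$ be a contraction on $\h$ which commutes with $\nn_{>m}$ for some $m$. For $n\ge m$, the operator $W_nBW_n^*$ commutes with $\nn_{>n}$. Its matrix entries $r_n^{ab}$ are therefore contractions on $\kk$ commuting with $\nn_{>n}$. We have
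\[
\Big|\ip{\eta}{B\xi}-\sum_{a,b\le N}\ip{\eta_n}{(e_{ab}\otimes r_n^{ab})\xi_n}\Big|\le\|p_N^\perp\eta_n\|\,\|\xi\|+\|\eta\|\,\|p_N^\perp\xi_n\| .
\]
Let $n=n_j\to\infty$, use \eqref{Cn}, and then let $N\to\infty$. This gives $\ip{\eta}{B\xi}=0$.

Let $z$ be the projection onto the closed span of all the vectors $B\xi$, with $B$ as above and $\xi\in P\h$. Its range is invariant under the commutant of every $\nn_{>m}$, so $z\in\fZ$. Clearly $z\ge P$, and we have just shown that $z(Q-P)=0$. Hence $P=zQ$. Since $Q\fT Q$ is generated by its projections, \eqref{QTQ} follows. \qed

\medskip
We shall use the inequality
\begin{equation}\label{weyl}
Y\le N\,\big(1\otimes\Tr_\s Y\big),\qquad 0\le Y\in M_N(\cx)\otimes{\mathfrak R},
\end{equation}
where ${\mathfrak R}$ is any $C^*$-algebra and $\Tr_\s$ is the partial trace over the first factor. It holds because the right side is the sum of the $N^2$ conjugates of $Y$ by the discrete Weyl operators, one of which is the identity.

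\medskip
{\it Proof of Theorem \ref{thm1}(a).\ } Let $\omega$ be admissible and tight along $(n_j)$, and put $\omega_n=\omega\circ\Theta^n$. By Lemma~\ref{lem1}, the restriction of $\omega_n$ to $\nn_{>0}$ tends to $\varphi$ in norm. For $0\le Y\le1$ in $\mm$ we have $Y\le2p_NYp_N+2p_N^\perp$. So \eqref{weyl} yields
\begin{equation}\label{unif}
\limsup_j\omega_{n_j}(Y)\le2N\varphi\big(\Tr_\s(p_NYp_N)\big)+2\limsup_j\omega_{n_j}(p_N^\perp).
\end{equation}
The first term on the right is a normal functional of $Y$, and the second tends to zero as $N\to\infty$. Hence the left side tends to zero along any net $Y\downarrow0$.

This has two consequences. Every weak$^*$ cluster point $\omega_+$ of $(\omega_{n_j})$ is a normal state, equal to $\varphi$ on $\nn_{>0}$. Moreover, taking $Y=\Theta(p_l^\perp)$ with $l\to\infty$, we see that $\omega\circ\Theta$ is tight along $(n_j)$.

The state $\omega\circ\Theta$ is also admissible, since $\theta(\fZ)=\fZ$. By Proposition~\ref{prop:merge}, $\|\omega_{n+1}-\omega_n\|\to0$, and so $\omega_+$ is $\Theta$-invariant. A normal invariant state is tight along every sequence. Proposition~\ref{prop:merge}, applied to $\omega$ and $\omega_+$, now gives $\|\omega_n-\omega_+\|\to0$. Applied to two limits obtained in this way, it shows that they coincide. Finally, \eqref{conv} follows from \eqref{inst}. \qed

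\medskip
{\it Proof of Theorem \ref{thm1}(b).\ } We first show that $\fT\subset\nn_{>0}$. Suppose $X\in\fT\setminus\nn_{>0}$. Then there are normal states $\rho,\rho'$ on $\mm_\s$ with $Y=((\rho-\rho')\otimes\id)(X)\ne0$. By (F), $\Omega$ is cyclic for the commutant of $\nn_\Z$. There is thus a contraction $a$ in this commutant such that $f=\ip{a\Omega}{\cdot\,a\Omega}$ satisfies $f(Y)\ne0$. Since $0\le f\le\varphi$, both
\[
\omega=\rho\otimes\varphi\qquad\mbox{and}\qquad\omega'=\rho'\otimes f+\rho\otimes(\varphi-f)
\]
are admissible states. They differ on $X$. By Lemma~\ref{lem1} they cannot converge to the same limit, a contradiction.

It follows that $\mm_\s\subset\fT'$. Now $\fT'$ is the $\sigma$-weak closure of the increasing union of the algebras $\Theta^n(\mm)'$. Each element of $\Theta^n(\mm)'$ has the form $W_n^*(1\otimes y)W_n$ with $y\in{\mathcal B}(\kk)$. Apply the normal map $\id\otimes\ip{\Omega}{\cdot\,\Omega}$, which is the identity on $\mm_\s$. Inserting an orthonormal basis $(\zeta_i)$ of $\kk$, we find that $\mm_\s$ is the $\sigma$-weak closure of a set of operators of the form
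\[
\sum_iS_n(\zeta_i)^*S_n(y^*\zeta_i),\qquad\mbox{where}\quad S_n(\zeta)=(\id\otimes\ip{\zeta}{\cdot\,\Omega})(W_n).
\]
To obtain (O), it remains to check that $S_n(\zeta)$ lies in the norm closed span of the $K_w$ with $|w|=n$. A normal functional on $\fA_{[1,n]}$ is a norm limit of sums of product functionals. So $S_n(\zeta)$ is a norm limit of sums of $n$-fold products of operators $(\id\otimes g)(U)$, with $g$ normal on $\mm_\ee$. Since $\Omega_\ee$ is separating, the functionals $\ip{\chi_i}{\cdot\,\Omega_\ee}$ span a norm dense subspace of the predual of $\mm_\ee$. For these functionals, $(\id\otimes g)(U)=K_i$. \qed

\medskip
{\it Proof of Corollary \ref{cor}.\ } Theorem~\ref{thm1} shows that (ii), (iii) and (iv) are equivalent. Consider the independent chain, for which $(\rho\otimes\varphi)\circ\Theta=(\rho\circ\Phi)\otimes\varphi$. If (iv) holds, then $\Phi^n$ tends to a projection of rank one, and this is (E).

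Conversely, assume (E). If $\omega=\omega'\otimes\varphi|_{\nn_{>j}}$, then $\omega\circ\Theta^j$ has the form $\rho\otimes\varphi$, so $\omega$ converges to $\rho_+\otimes\varphi$. Such states are norm dense among the normal states. Hence (iii) holds. \qed

\subsection{Proof of Proposition \ref{prop:rate}}

By stationarity, for $X\in\mm$,
\begin{equation}\label{past}
(\rho\otimes\varphi)(\Theta^m(X))=(\rho\otimes\varphi)\big(\widetilde W_m^*X\widetilde W_m\big),\qquad\widetilde W_m=\theta^{-m}(W_m)\in\mm_\s\otimes\nn_{\le0}.
\end{equation}

(a) Conjugation by $\widetilde W_m$ commutes with $\EE$. Letting $m\to\infty$ in \eqref{past}, we get $\|\omega_+-\omega_+\circ\EE\|\le\|\varphi-\varphi\circ\EE\|$.

By \eqref{key}, the operator $\EE_{j,k}(\Theta^{j+k}(X))$ is within $\delta_k\|X\|$ of $\theta^{j+k}((\rho_+\otimes\id)(X))\in\nn_{>j+k}$. Since $\omega_+=\varphi$ on $\nn_{>0}$, this shows that for $n\ge j+k$,
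\[
\|(\omega-\omega_+)\circ\EE_{j,k}\circ\Theta^n\|\le2\delta_k+\big\|(\omega-\varphi)|_{\nn_{>j+k}}\big\| .
\]
Averaging over $j$ and using the triangle inequality gives \eqref{rate}.

(b) Expand $\widetilde W_m$ and $X$ in matrix units. Then \eqref{past} shows that the states $(\rho\otimes\varphi)\circ\Theta^m$ span a finite dimensional space. Composition with $\Theta$ is a linear map of this space whose powers converge, by Corollary~\ref{cor}. Convergent powers of a matrix converge exponentially fast. \qed

\subsection{Proof of Theorem \ref{thm2}}

Since $\Phi$ is a contraction, its eigenvalues of modulus one are semisimple. We can therefore write
\begin{equation}\label{spec}
\Phi^k=\sum_{a=1}^p\lambda_a^k\,g_a(\cdot)A_a+R_k,\qquad\|R_k\|_{\rm cb}\to0,
\end{equation}
with linearly independent eigenvectors $A_a$ and functionals $g_a$. Since $\Omega_\ee$ is separating, an element of $\mm_\s\otimes\mm_\ee$ which vanishes on $\fh\otimes\Omega_\ee$ is zero. We use this fact twice below.

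\medskip
{\it Step 1: the transient part.\ } Let $\rho$ be a $\Phi$-invariant state of maximal support $q$. From $\rho(\Phi(q^\perp))=0$ we get $q^\perp K_iq=0$ for all $i$. Hence $q^\perp Uq=0$, that is, $\Theta(q)\ge q$. The sequence $\Phi^k(q^\perp)$ decreases to a fixed point of $\Phi$ on which all invariant states vanish. Ces\`aro averaging shows that all states vanish on it, so $\Phi^k(q^\perp)\to0$.

The projections $q_n=\Theta^n(q)$ increase to a projection $q_\infty$. Since $q_\infty^\perp\le\Theta^{n+k}(q^\perp)$, \eqref{key} gives $\EE_{n,k}(q_\infty^\perp)\le\|\Phi^k(q^\perp)\|$. Let $n\to\infty$, using Lemma~\ref{lem2}, and then $k\to\infty$. We obtain $q_\infty=1$.

\medskip
{\it Step 2: the operators $X_a$.\ } Put $B_a=qA_aq$. If $qAq=0$, the Schwarz inequality and $\Phi^k(q^\perp)\to0$ give $\Phi^k(A)\to0$. It follows that the $B_a$ are linearly independent.

Let $k_i=K_iq$. The map $\Phi_q=\sum_ik_i^*\cdot k_i$ is unital on $q\mm_\s q$ and has the faithful invariant state $\rho$. It satisfies $\Phi_q(B_a)=\lambda_aB_a$, whence
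\[
\sum_i|B_ak_i-\lambda_ak_iB_a|^2=\Phi_q(B_a^*B_a)-B_a^*B_a .
\]
The state $\rho$ vanishes on the right side, so $B_ak_i=\lambda_ak_iB_a$ for all $i$. This gives $B_aUq=\lambda_aUB_a$, that is, $\Theta(B_a)q=\lambda_aB_a$.

The bounded sequence $Y_n=\lambda_a^{-n}\Theta^n(B_a)$ therefore satisfies $Y_mq_n=Y_n$ for $m\ge n$. By Step 1 it has a strong limit $X_a$, and
\begin{equation}\label{Xa}
\Theta(X_a)=\lambda_aX_a,\qquad q_n\Theta^n(A_a)q_n=\lambda_a^n\,q_nX_aq_n\quad(n\ge0).
\end{equation}
In particular $X_a\in\fT$ and $qX_aq=B_a$.

\medskip
{\it Step 3: the $X_a$ span $\fT$.\ } Let $X\in\fT$ with $\|X\|\le1$, and fix $k$. By \eqref{key} and \eqref{spec},
\[
\Big\|\EE_{n,k}(X)-\sum_a\Theta^n(A_a)\,b_{a,n}\Big\|\le\|R_k\|_{\rm cb},
\]
where the $b_{a,n}\in\nn_{>n}$ are bounded uniformly in $n$. These operators commute with $q_n$, and $q_n\to1$ strongly. So \eqref{Xa} implies that $\Theta^n(A_a)b_{a,n}-X_a\lambda_a^nb_{a,n}\to0$ weakly. Along a subnet, each $\lambda_a^nb_{a,n}$ converges weakly to an element of $\fZ=\cx$. By Lemma~\ref{lem2}, $X$ is within $\|R_k\|_{\rm cb}$ of the span of the $X_a$. Now let $k\to\infty$.

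\medskip
{\it Step 4: the functionals $\psi_a$.\ } Choose functionals $f_a=f_a(q\cdot q)$ on $\mm_\s$ with $f_a(B_b)=\delta_{ab}$. Let $\psi_a$ be a weak$^*$ cluster point of
\[
\frac1N\sum_{n<N}\lambda_a^{-n}(f_a\otimes\varphi)\circ\Theta^n .
\]
Write $f_a$ as a linear combination of states. Then \eqref{weyl} gives $|\psi_a(Y)|\le C\varphi(\Tr_\s Y)$ for $Y\ge0$, so $\psi_a$ is normal. By construction $\psi_a\circ\Theta=\lambda_a\psi_a$ and $\psi_a(X_b)=\delta_{ab}$. The functional $\omega-\sum_a\omega(X_a)\psi_a$ vanishes on $\fT$, and Lemma~\ref{lem1} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm3}}

Let ${\mathcal U}_\mu$ be the set of unitaries $U$ for which there are a projection $g\in\mm_\s\otimes\mm_\ee$ and operators $y_{ab}\in\mm_\ee$ such that
\begin{equation}\label{crit}
\sum_{a,b=1}^d\Big(\|gR_{ab}g\|+2\sqrt\kappa\,\|R_{ab}\|\Big)<\frac12 ,
\end{equation}
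where
\[
R_{ab}=U^*(1\otimes y_{ab})U-e_{ab}\otimes1,\qquad\kappa=d\,\mu(\Tr_\s\, g^\perp).
\]
This set is open.

\medskip
{\it Density.\ } Fix a unitary $U_0$ and $0<\varepsilon<1$. Since $\mm_\ee$ is properly infinite, it contains isometries $u_1,u_2,\ldots$ with $\sum_iu_iu_i^*=1$. For an integer $m$, put
\[
f=\sum_{i\le m}u_iu_i^*,\qquad v_a=u_{m+a}f,\qquad J=\sum_{a=1}^de_{1a}\otimes v_a .
\]
Then $v_a^*v_b=\delta_{ab}f$, $J^*J=f$ and $fJ=0$. Hence $\e^{\varepsilon(J-J^*)}f=f\cos\varepsilon+J\sin\varepsilon$. We take
\[
U=\e^{\varepsilon(J-J^*)}U_0,\qquad g=U_0^*fU_0,
\]
so that $\|U-U_0\|\le\varepsilon$. For a contraction $A\in\mm_\s$, write $G=U_0AU_0^*=\sum e_{ab}\otimes G_{ab}$ and set
\[
y=(\sin\varepsilon)^{-2}\sum_{a,b}v_aG_{ab}v_b^*\in\mm_\ee .
\]
We have $\|y\|\le(\sin\varepsilon)^{-2}$, $fy=yf=0$ and $J^*yJ=(\sin\varepsilon)^{-2}fGf$. Therefore $gU^*yUg=gAg$.

Applied to $A=e_{ab}$, this gives $gR_{ab}g=0$ and $\|R_{ab}\|\le1+(\sin\varepsilon)^{-2}$. The last bound is independent of $m$. As $m\to\infty$ we have $g\uparrow1$, so $\kappa\to0$. Thus \eqref{crit} holds for large $m$.

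\medskip
{\it Convergence.\ } Let $U\in{\mathcal U}_\mu$. It suffices to show that $\fT=\fZ$. Indeed, Lemma~\ref{lem1} then gives the conclusion of Proposition~\ref{prop:merge}, and the proof of Theorem~\ref{thm1}(a) used (F) and (O) only through that proposition.

Suppose $P\in\fT\setminus\fZ$ is a projection. It belongs to the commutant $\fZ'$ on $\h$, but not to the centre of $\fZ'$, which is $\fZ$. So $P^\perp\fZ'P$ contains a nonzero partial isometry. The algebra $\bigcup_m\nn_{>m}'$ is strongly dense in $\fZ'$. By Kaplansky's theorem there are unit vectors $\xi\in P\h$ and $\eta\in P^\perp\h$, and a contraction $B$ commuting with some $\nn_{>m}$, such that $|\ip{\eta}{B\xi}|>1/2$.

For $n\ge m$ define $\xi_n,\eta_n,P_n$ and $r_n^{ab}$ as in Section~\ref{sec:main}. Regard $g$, $y_{ab}$ and $R_{ab}$ as acting on $\s$ and the first element. Both $r_n^{ab}$ and $U_{n+1}^*\theta^n(y_{ab})U_{n+1}$ commute with $P_n=U_{n+1}^*P_{n+1}U_{n+1}$. Their product thus has no matrix element between $\eta_n$ and $\xi_n$, and
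\[
\ip{\eta}{B\xi}=\sum_{a,b}\ip{\eta_n}{(e_{ab}\otimes r_n^{ab})\xi_n}=-\sum_{a,b}\ip{\eta_n}{\theta^n(R_{ab})\,r_n^{ab}\xi_n}.
\]
Since $r_n^{ab}$ commutes with $\theta^n(g)$, it follows that
\begin{equation}\label{half}
\frac12<\sum_{a,b}\Big(\|gR_{ab}g\|+\|R_{ab}\|\big(\|\theta^n(g^\perp)\xi_n\|+\|\theta^n(g^\perp)\eta_n\|\big)\Big).
\end{equation}
By \eqref{weyl}, and because $W_n$ commutes with $\nn_{>n}$,
\[
\|\theta^n(g^\perp)\xi_n\|^2+\|\theta^n(g^\perp)\eta_n\|^2\le d\,\ip{\xi}{\theta^n(\Tr_\s\, g^\perp)\xi}+d\,\ip{\eta}{\theta^n(\Tr_\s\, g^\perp)\eta}.
\]
By ergodicity, the Ces\`aro means of the right side tend to $2\kappa$. The sum of the two vector norms in \eqref{half} therefore has lower limit at most $2\sqrt\kappa$. This contradicts \eqref{crit}. \qed

\subsection{Proof of Theorem \ref{thm4}}

Necessity follows by taking $O=b$. For sufficiency, let $\Sigma$ be the state space of $\fA$. It is weak$^*$ compact, and $\sigma\mapsto\sigma\circ\Theta$ is a continuous map of $\Sigma$. Let $\nu$ be a cluster point of the empirical measures $\frac1N\sum_{n<N}\delta_{\omega\circ\Theta^n}$. It is an invariant Radon probability measure.

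By hypothesis, $\int|\sigma(b)-\varphi(b)|\,{\rm d}\nu(\sigma)=0$ for each $b\in\fA_{>0}$. So every $\sigma$ in the support of $\nu$ equals $\varphi$ on $\fA_{>0}$. By \eqref{weyl}, such a $\sigma$ is dominated by $d\,\Tr\otimes\varphi$. It thus extends to a normal admissible state on $\mm$, and converges to $\omega_+$. Invariance of $\nu$ and dominated convergence give
\[
\int|\sigma(O)-\omega_+(O)|\,{\rm d}\nu(\sigma)=\lim_{k\to\infty}\int|\sigma(\Theta^k(O))-\omega_+(O)|\,{\rm d}\nu(\sigma)=0 .
\]
As this holds for every cluster point $\nu$, \eqref{dens} follows. \qed

\subsection{Proof of Theorem \ref{thm:maser}}

A diagonal state is invariant under the free dynamics of the atoms, so $\varphi$ is stationary. It satisfies (F) by Section~\ref{sec:spin}, with $c_\Lambda=c^{|\Lambda|}$. We verify the other two hypotheses of Theorem~\ref{thm1}(a).

\medskip
{\it Condition {\rm(O)}.\ } Let $k_i=\langle i|U|0\rangle\in\mm_\s$, $i=0,1$, be the matrix entries of $U$ for an atom entering in its ground state. As in the proof of Theorem~\ref{thm1}(b), they are linear combinations of the $K_i$. Let $\phi_0$ be the vacuum of the cavity. For $\xi\in\fh$ put
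\[
S_n\xi=\sum_{w\in\{0,1\}^n}k_w\xi\otimes|w\rangle,\qquad T_n\xi=\sum_{w\in\{0,1\}^n}\ip{\phi_0}{k_w\xi}\,|w\rangle .
\]
The map $S_n$ is an isometry. A ground state atom never adds a photon, and it removes one of $m\geq 1$ photons with probability $D(m)>0$. Hence the diagonal operators $T_n^*T_n$ increase to $1$, and $S_n\xi-\phi_0\otimes T_n\xi\to0$. For every $A\in\mm_\s$, the bounded sequence $S_n^*(1\otimes T_nAT_n^*)S_n$ therefore tends weakly to $A$. Its terms are linear combinations of the $k_v^*k_w$ with $|v|=|w|=n$. This proves (O).

\medskip
{\it Tightness.\ } Choose $1<r<(1-p)/p$. Define $F(0)=0$ and $F(m+1)-F(m)=r^m/D(m+1)$. Let $\rho_0$ be a faithful state of the cavity, diagonal in the photon number, with $\rho_0(F(a^*a))<\infty$.

In the state $(\rho_0\otimes\varphi)\circ\Theta^n$, the photon number has the law of $m_n$, where $(m_n)$ is the following classical process. If $x_{n+1}=1$, then $m_n$ increases by one with probability $D(m_n+1)$. If $x_{n+1}=0$ and $m_n\geq1$, it decreases by one with probability $D(m_n)$. Otherwise it stays unchanged.

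Given the history up to step $n$, the probability of $x_{n+1}=1$ is at most $p$. The conditional expectation of $F(m_{n+1})-F(m_n)$ is thus at most $p$ if $m_n=0$. If $m_n\geq 1$, it is at most
\[
p\,r^{m_n}-(1-p)\,r^{m_n-1}=-c'r^{m_n},\qquad c'=(1-p)/r-p>0 .
\]
Summing over $n$ and using $F\ge0$, we obtain
\[
c'\sum_{n<N}\langle r^{m_n}\rangle\le\langle F(m_0)\rangle+(p+c')N .
\]
So $\langle r^{m_n}\rangle$ is bounded along a subsequence, and $\rho_0\otimes\varphi$ is tight along it. This state is faithful on $\mm$. By \eqref{ac}, every normal state is tight along the same subsequence. \qed

\end{document}
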